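\documentclass[11pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\dimB}{\overline{\dim}_B}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the dimension bound for stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Shafikov and Wolf
that bounds the dimension of the stable set of a hyperbolic set in
terms of the pressure of the unstable Jacobian. The proof starts from
the definitions of hyperbolicity and pressure, and does not use the
volume lemma, stable manifolds or shadowing. It applies to $C^1$
diffeomorphisms, and also to expanding maps.
\end{abstract}


\maketitle

\section{Introduction}

Consider a diffeomorphism $f$ of an $n$-dimensional smooth Riemannian
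manifold $M$ with distance $d$, and a hyperbolic set $\Lambda$ of $f$.
The stable set and the local stable sets of $\Lambda$ are
\begin{align*}
W^s(\Lambda)&=\{y\in M: d(f^ky,\Lambda)\to0\text{ as }k\to\infty\},\\
W^s_\epsilon(\Lambda)&=\{y\in M: d(f^ky,\Lambda)<\epsilon
\text{ for all }k\ge0\}.
\end{align*}
Bowen and Ruelle \cite{BR} showed that the stable set of a basic set
of a $C^2$ diffeomorphism has zero volume unless the basic set is an
attractor. Shafikov and Wolf \cite{SW} sharpened this to a dimension
estimate. Their bound involves the topological pressure $P(\phi^u)$ of
$\phi^u=-\log|\det Df|E^u|$ on $\Lambda$, and the expansion rate
\begin{equation}\label{s}
s=\lim_{k\to\infty}\frac1k\log\max_{x\in\Lambda}\|Df^k(x)\|.
\end{equation}
We give an elementary proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $\Lambda$ be a hyperbolic set of a $C^1$ diffeomorphism $f$, with
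unstable bundle of constant dimension $u\ge1$. Then
\begin{equation}\label{haus}
\dim_H W^s(\Lambda)\le n+\frac{P(\phi^u)}{s}.
\end{equation}
If $\Lambda$ is locally maximal, then for all sufficiently small
$\epsilon>0$ also
\begin{equation}\label{box}
\dimB W^s_\epsilon(\Lambda)\le n+\frac{P(\phi^u)}{s}.
\end{equation}
\end{theorem}

Here $\dim_H$ is the Hausdorff dimension and $\dimB$ the upper box
dimension. In \cite{SW} the map is $C^2$, and $\Lambda$ is locally
maximal, topologically mixing and not a periodic orbit. These
hypotheses imply ours (see Section~2), so Theorem~\ref{main} contains
both the global and the local estimate of that paper. The applications
to attractors given there also use Bowen's theorem that
$P(\phi^u)<0$ for non-attractors \cite{Bo2}. That is a separate fact,
which fails for $C^1$ maps \cite{Bo1} and plays no role here.

The proof in \cite{SW} uses shadowing, local stable manifolds and,
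above all, Bowen's formula \cite{Bo2} identifying $P(\phi^u)$ with the
rate at which volume escapes from a neighborhood of $\Lambda$. Gelfert
and Wolf \cite{GW} later bounded the dimension of more general
invariant sets by this escape rate, which was studied by Young
\cite{Y}. Bowen's formula rests on the volume lemma of \cite{BR}, which
determines the volume of a Bowen ball up to a bounded factor; see
\cite{DK} for a detailed proof. For $C^1$ maps there are volume
estimates with a small exponential error, see \cite{Q} and
\cite[Section~4]{CYZ}. In the latter, one iterates discs tangent to a
narrow cone field and controls the Jacobian along their tangent planes.

Our observation is that a much cruder volume estimate suffices. We
allow ourselves to lose the factor $9^u$ at \emph{every} step. Such an
estimate needs only distances between pairs of points, compared by the
triangle inequality. There is no extension of the splitting, no graph
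transform and no distortion estimate. It holds along an arbitrary
sequence of points of $\Lambda$, so shadowing is not needed either.
Finally, the loss per step is the same for all high iterates $f^N$, and
therefore disappears as $N\to\infty$.

Section~2 contains the volume estimate and the proof of
Theorem~\ref{main}. In Section~3 we apply the same argument to
expanding maps.

\section{Stable sets of $C^1$ diffeomorphisms}

A nonempty compact set $\Lambda=f(\Lambda)$ is hyperbolic if there are
a continuous $Df$-invariant splitting $T_\Lambda M=E^u\oplus E^s$ and
constants $c>0$, $0<\lambda<1$ such that
\[
\|Df^k|E^s\|\le c\lambda^k,\qquad \|Df^{-k}|E^u\|\le c\lambda^k
\qquad(k\ge0).
\]
It is locally maximal if $\Lambda=\bigcap_{k\in\mathbb Z}f^k(V)$ for
some neighborhood $V$ of $\Lambda$. We assume that $E^u$ has constant
dimension $u\ge1$. The limit \eqref{s} exists by submultiplicativity,
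and $s\ge-\log\lambda>0$.

This assumption holds in the setting of \cite{SW}. Indeed, $\dim E^u$
is locally constant and invariant, hence constant if $f|\Lambda$ is
mixing. If it were $0$, some iterate of $f$ would map each small ball
centered in $\Lambda$ into such a ball of half the radius. Then
$\Lambda$ would be covered by a fixed number of arbitrarily small
balls, so it would be finite and, being mixing, a periodic orbit.

A finite set $F\subset\Lambda$ is $(k,r)$-spanning if for each
$y\in\Lambda$ there is $x\in F$ with $d(f^ix,f^iy)<r$ for $0\le i<k$.
The pressure \cite[Chapter~9]{Wa} is the real number
\begin{equation}\label{pressure}
P=P(\phi^u)=\sup_{r>0}\,\limsup_{k\to\infty}\frac1k
\log\,\inf_F\sum_{x\in F}\bigl|\det Df^k(x)|E^u_x\bigr|^{-1},
\end{equation}
where $F$ ranges over the $(k,r)$-spanning sets.

Besides Fubini's theorem, we use the following textbook facts
\cite{EG,Fa}. A $K$-Lipschitz map between subsets of $u$-dimensional
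Euclidean spaces multiplies outer Lebesgue measure $\Leb$ by at most
$K^u$. If $\nu(r)$ is the largest cardinality of an $r$-separated
subset of a relatively compact set $A$, then
$\dimB A=\limsup_{r\to0}\log\nu(r)/|\log r|$, and $r$ may be restricted
to a geometric sequence. Finally, $\dim_H\le\dimB$, neither dimension
increases under Lipschitz maps, and $\dim_H$ is countably stable.

Fix any $N$ so large that $g=f^N$ satisfies
\[
\|Dg|E^s\|\le\tfrac1{20},\qquad\|Dg^{-1}|E^u\|\le\tfrac1{20},
\]
and put $J(x)=|\det Dg(x)|E^u_x|$. Choose $\rho>0$, smaller than the
injectivity radius on $\Lambda$, such that for $x\in\Lambda$,
$y,z\in B(x,\rho)$ and $v=\exp_x^{-1}y-\exp_x^{-1}z$,
\begin{equation}\label{lin}
\tfrac12\|Dg^j(x)v\|\le d(g^jy,g^jz)\le2\|Dg^j(x)v\|,
\qquad j=-1,0,1.
\end{equation}
To see that this is possible, read $g^j$ in the charts $\exp_x$ and
$\exp_{g^jx}$. As $\rho\to0$, it differs from $Dg^j(x)$ by a map whose
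Lipschitz constant tends to $0$, while the Lipschitz constants of the
charts and their inverses tend to $1$. By compactness, the convergence
is uniform in $x$, and $\|Dg^j(x)v\|/\|v\|$ is bounded away from $0$.

For arbitrary points $x_0,\dots,x_{k-1}\in\Lambda$, define the open set
\[
Q(x_0,\dots,x_{k-1})=\{y\in M: d(g^iy,x_i)<\rho\text{ for }0\le i<k\}.
\]

\begin{proposition}\label{volume}
There is a constant $C$, independent of $k\ge1$ and of the points
$x_i$, such that
\[
\vol Q(x_0,\dots,x_{k-1})\le C\prod_{i=0}^{k-1}\frac{9^u}{J(x_i)}.
\]
\end{proposition}

\begin{proof}
Call a pair $y,z$ \emph{diverging} if $d(g^{-1}y,g^{-1}z)\le d(y,z)$.
Consider a diverging pair in $B(x,\rho)$, where $x\in\Lambda$, and split
the vector $v$ of \eqref{lin} as $v^u+v^s\in E^u_x\oplus E^s_x$. By
\eqref{lin},
\[
20\|v^s\|-\|v^u\|\le\|Dg^{-1}(x)v\|\le4\|v\|\le4\|v^s\|+4\|v^u\|.
\]
Thus $\|v^s\|\le\frac13\|v^u\|$, and all the more
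$\|Dg(x)v^s\|\le\frac13\|Dg(x)v^u\|$. Applying \eqref{lin} again, we
get
\begin{equation}\label{pair}
d(y,z)\le3\|v^u\|,\qquad \|Dg(x)v^u\|\le3\,d(gy,gz).
\end{equation}
Since $\|Dg(x)v^u\|\ge20\|v^u\|$, the pair $gy,gz$ is diverging too.

Now let $Q=Q(x_0,\dots,x_{k-1})$. Fix an affine plane in $T_{x_0}M$
parallel to $E^u_{x_0}$, and let $D$ be the set of $y\in Q$ for which
$\exp_{x_0}^{-1}y$ lies in this plane. Every pair in $D$ is diverging,
because for such a pair $v\in E^u_{x_0}$, and so
$d(g^{-1}y,g^{-1}z)\le\frac1{10}\|v\|\le d(y,z)$. By induction, every
pair in $g^i(D)$ is diverging for $0\le i<k$.

Let $\pi_x$ be the projection onto $E^u_x$ along $E^s_x$, and put
\[
p_i=\pi_{x_i}\circ\exp_{x_i}^{-1}\circ\,g^i\colon D\to E^u_{x_i}.
\]
For $y,z\in D$ and $i<k-1$, the second inequality of \eqref{pair} at
$x_i$ and the first at $x_{i+1}$ give
\[
\|Dg(x_i)(p_iy-p_iz)\|\le3\,d(g^{i+1}y,g^{i+1}z)
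\le9\|p_{i+1}y-p_{i+1}z\|.
\]
So $p_{i+1}y\mapsto Dg(x_i)p_iy$ is a well-defined $9$-Lipschitz map of
$p_{i+1}D$ onto $Dg(x_i)p_iD$. Hence
\[
J(x_i)\Leb(p_iD)\le9^u\Leb(p_{i+1}D).
\]
Apply this for $i=0,\dots,k-2$. Since $J$ and the norms $\|\pi_x\|$ are
bounded on $\Lambda$, the remaining quantity
$J(x_{k-1})\Leb(p_{k-1}D)$ is at most a constant $C_0$. Therefore
\[
\Leb(p_0D)\le C_0\prod_{i=0}^{k-1}\frac{9^u}{J(x_i)}.
\]
But $p_0D$ is a translate of the section of $\exp_{x_0}^{-1}Q$ by our
plane. The set $\exp_{x_0}^{-1}Q$ lies in the ball of radius $\rho$, on
which $\exp_{x_0}$ is $2$-Lipschitz, so Fubini's theorem finishes the
proof.
\end{proof}

We next turn this into a bound for the local stable sets.

\begin{theorem}\label{local}
For every $\delta>0$ there is $\eta>0$ such that
\[
\dimB W^s_\eta(\Lambda)\le n+\frac{P}{s}+\delta.
\]
\end{theorem}

\begin{proof}
With $N$, $g$ and $\rho$ as above, put
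\[
\theta=9^ue^{NP+1},\qquad L=4\max_{x\in\Lambda}\|Dg(x)\|>1.
\]
By \eqref{pressure} and the chain rule, there are $m\ge1$ and an
$(mN,\rho)$-spanning set $F$ with
\[
\sum_{x\in F}\,\prod_{i=0}^{m-1}\frac{9^u}{J(g^ix)}\le\theta^m.
\]
The open set $U=\bigcup_{x\in F}Q(x,gx,\dots,g^{m-1}x)$ contains
$\Lambda$. Let $U_k$ be the set of $z$ such that $g^{jm}z\in U$ for
$0\le j<k$. It is the union of the sets $Q(x_0,\dots,x_{mk-1})$ over all
concatenations of $k$ blocks $(x,gx,\dots,g^{m-1}x)$ with $x\in F$.
Summing Proposition~\ref{volume} over these concatenations yields
\begin{equation}\label{escape}
\vol U_k\le C\theta^{mk}.
\end{equation}

Choose $0<\eta<\rho/2$ such that $U$ contains the $2\eta$-neighborhood
of $\Lambda$, and put $r_k=\eta L^{-mk}$. By \eqref{lin}, $g$ is
$L$-Lipschitz on each ball $B(x,\rho)$ with $x\in\Lambda$. If
$y\in W^s_\eta(\Lambda)$ and $d(y,z)<r_k$, then by induction
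$d(g^iy,g^iz)<L^ir_k\le\eta$ for $0\le i\le mk$, since at each step both
points lie in one such ball. Hence $B(y,r_k)\subset U_k$.

The balls of radius $r_k$ around the points of a $2r_k$-separated
subset of $W^s_\eta(\Lambda)$ are disjoint, and each has volume at least
a fixed multiple of $r_k^n$. By \eqref{escape}, the subset has at most
$C_1r_k^{-n}\theta^{mk}$ points, with $C_1$ independent of $k$. Thus
\[
\dimB W^s_\eta(\Lambda)\le n+\frac{\log\theta}{\log L}
=n+\frac{NP+1+u\log9}{\log4+\log\max_{\Lambda}\|Df^N\|}.
\]
The right-hand side tends to $n+P/s$ as $N\to\infty$.
\end{proof}

\noindent{\it Remark.} Several ingredients are borrowed. The passage
from \eqref{escape} to dimension is the idea of \cite{Wo,SW,GW}. Slicing
parallel to $E^u$ comes from the proof of the volume lemma
\cite{BR,DK}. The persistence of diverging pairs is a metric form of
the usual invariance of unstable cones, in the spirit of Lewowicz
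\cite{Le}. Removing constants by passing to a high iterate is familiar
from Ruelle's inequality \cite{Ru} and from the dimension estimate of
Douady and Oesterl\'e \cite{DO}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta>0$, and take $\eta$ from Theorem~\ref{local}. By definition,
\[
W^s(\Lambda)\subset\bigcup_{j\ge0}f^{-j}\bigl(W^s_\eta(\Lambda)\bigr).
\]
The maps $f^{-j}$ are Lipschitz on compact sets, so
$\dim_HW^s(\Lambda)\le n+P/s+\delta$. Letting $\delta\to0$ proves
\eqref{haus}.

Suppose now that $\Lambda=\bigcap_{k\in\mathbb Z}f^k(V)$ for a
neighborhood $V$. Let $\epsilon$ be so small that the closed
$\epsilon$-neighborhood $A$ of $\Lambda$ is compact and contained in
$V$; this condition does not involve $\delta$. The set
$K=\bigcap_{k\ge0}f^{-k}(A)$ contains $W^s_\epsilon(\Lambda)$. The
compact sets $f^j(K)=\bigcap_{k\le j}f^k(A)$ decrease to $\Lambda$, so
one of them lies in the open $\eta$-neighborhood of $\Lambda$. Being
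forward invariant, it lies in $W^s_\eta(\Lambda)$. Hence
\[
\dimB W^s_\epsilon(\Lambda)\le\dimB K\le\dimB f^j(K)\le n+P/s+\delta,
\]
and letting $\delta\to0$ proves \eqref{box}.
\end{proof}

\section{Expanding maps}

Now let $f\colon M\to M$ be a $C^1$ map, possibly non-invertible, and
let $\Lambda$ be a nonempty compact set with
$f(\Lambda)\subset\Lambda$. Suppose that $f$ is expanding on $\Lambda$,
that is, $\|Df^k(x)v\|\ge c\lambda^k\|v\|$ for some $c>0$, $\lambda>1$
and all $x\in\Lambda$, $v\in T_xM$, $k\ge0$. Put $\phi=-\log|\det Df|$.
The following bound was obtained in \cite{SW} for mixing $C^2$
repellers. Finer bounds for $C^1$ repellers, involving all singular
values, are due to Feng and Simon \cite{FS}.

\begin{theorem}
With $s$ as in \eqref{s}, we have $\dimB\Lambda\le n+P(\phi)/s$.
\end{theorem}

\begin{proof}
Take $E^u=T_\Lambda M$, $u=n$ and $g=f^N$. Since $Dg$ is invertible on
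$\Lambda$, we can choose $\rho$ so that \eqref{lin} holds for $j=0,1$.
As $v=v^u$, this gives \eqref{pair} for every pair in $B(x,\rho)$. The
inverse of $g$ was used only to obtain \eqref{pair}, so the proofs of
Proposition~\ref{volume} (with $D=Q$) and Theorem~\ref{local} apply. It
remains to note that $\Lambda\subset W^s_\eta(\Lambda)$ for every
$\eta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo1} R.~Bowen, \emph{A horseshoe with positive measure},
Invent. Math. \textbf{29} (1975), 203--204.

\bibitem{Bo2} R.~Bowen, \emph{Equilibrium states and the ergodic theory
of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A
flows}, Invent. Math. \textbf{29} (1975), 181--202.

\bibitem{CYZ} S.~Crovisier, D.~Yang and J.~Zhang, \emph{Empirical
measures of partially hyperbolic attractors}, Comm. Math. Phys.
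\textbf{375} (2020); arXiv:1811.12472.

\bibitem{DK} A.~Da Silva and C.~Kawan, \emph{Invariance entropy of
hyperbolic control sets}, Discrete Contin. Dyn. Syst. \textbf{36}
(2016); arXiv:1408.2416.

\bibitem{DO} A.~Douady and J.~Oesterl\'e, \emph{Dimension de Hausdorff
des attracteurs}, C. R. Acad. Sci. Paris \textbf{290} (1980),
1135--1138.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and
fine properties of functions}, CRC Press, 1992.

\bibitem{Fa} K.~Falconer, \emph{Fractal geometry: mathematical
foundations and applications}, Wiley, 1990.

\bibitem{FS} D.-J.~Feng and K.~Simon, \emph{Dimension estimates for
$C^1$ iterated function systems and repellers. Part I}, Ergodic Theory
Dynam. Systems \textbf{43} (2023).

\bibitem{GW} K.~Gelfert and C.~Wolf, \emph{Topological pressure via
saddle points}, Trans. Amer. Math. Soc. \textbf{360} (2008);
arXiv:math/0509630.

\bibitem{Le} J.~Lewowicz, \emph{Lyapunov functions and topological
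stability}, J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem{Q} H.~Qiu, \emph{Existence and uniqueness of SRB measure on
$C^1$ generic hyperbolic attractors}, Comm. Math. Phys. \textbf{302}
(2011), 345--357.

\bibitem{Ru} D.~Ruelle, \emph{An inequality for the entropy of
differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{SW} R.~Shafikov and C.~Wolf, \emph{Stable sets, hyperbolicity
and dimension}, Discrete Contin. Dyn. Syst. \textbf{12} (2005),
403--412; arXiv:math/0306282.

\bibitem{Wa} P.~Walters, \emph{An introduction to ergodic theory},
Graduate Texts in Math. 79, Springer, 1982.

\bibitem{Wo} C.~Wolf, \emph{On the box dimension of an invariant set},
Nonlinearity \textbf{14} (2001), 73--79.

\bibitem{Y} L.-S.~Young, \emph{Large deviations in dynamical systems},
Trans. Amer. Math. Soc. \textbf{318} (1990), 525--543.

\end{thebibliography}

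\end{document}
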